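\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,tikz,hyperref}

\newcommand{\Foam}{\mathbf{Foam}}
\newcommand{\F}{\mathcal F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{\textbf{Example}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{subsection}

\title{$\mathfrak{sl}_3$-web algebras, colored foams and cellularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tubbenhauer's theorem that an explicit family of foams is a graded cellular basis of the $\mathfrak{sl}_3$-web algebra $K_S$.

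After a deformation of the foam relations, the family is triangular with respect to the colorings of webs. A count of degrees shows that it is a basis, and cellularity is read off from the triangularity.

The proof uses no Hecke algebras, KLR algebras or categorified quantum groups. It works for all choices made in the construction, over every field and over $\bZ$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov's \textit{arc algebra} \cite{kh1} is built from crossingless matchings and cobordisms. Replacing these by Kuperberg's webs \cite{kup} and Khovanov's foams \cite{kh2} gives the \textit{$\mathfrak{sl}_3$-web algebra} $K_S$ of Mackaay, Pan and Tubbenhauer \cite{mpt}, one for each sign string $S$.

Brundan and Stroppel \cite{bs} gave a graded cellular basis of the arc algebra. Cellularity of $K_S$ was first obtained in \cite{mpt} from a Morita equivalence, which does not supply a basis. Tubbenhauer then constructed explicit foams, indexed by pairs of flows on basis webs, and proved that they form a \textit{graded cellular basis} \cite[Theorem 4.22]{tub1}. We reprove this result as Theorem~\ref{thm-cell}, with the same foams, poset, involution and degree function.
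\medskip

The proof in \cite{tub1}, like its $\mathfrak{gl}_N$ version in \cite{tub2}, transports the Hu--Mathas basis \cite{hm} of a cyclotomic KLR algebra to foams by categorified skew Howe duality. It therefore rests on the Dipper--James--Mathas basis \cite{djm}, the Brundan--Kleshchev isomorphism \cite{bk}, the theorem of Hu and Mathas, and a comparison of the foam relations with those of a categorified quantum group \cite{lqr}. Divided powers need a separate argument. Evseev and Mathas \cite{em} later removed the Hecke algebra from the KLR part by constructing seminormal representations, but on that route one still has to pass to foams. We know of no earlier proof that stays within foams.
\medskip

We work in the deformed foam category of Mackaay and Vaz \cite{mv}, where a dot has three eigenvalues, or \textit{colors}. The argument has three steps.
\begin{itemize}
\item Every foam is a sum of colored foams, and no colored foam is zero. By following colors through the proposed basis elements one sees that they are \textit{triangular}, hence linearly independent.
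\item Reversing the order of the colors shows that their average degree is the number of boundary points. The same holds for any homogeneous basis, since the Kuperberg bracket is symmetric in $q$ and $q^{-1}$. So the transition determinant has degree zero and is a unit.
\item The cell ideals consist of the elements supported on sufficiently dominant boundary colorings. This description gives the cellular axiom without computing any product.
\end{itemize}
The only results we import are the basic foam relations and the rank formula recalled in Theorem~\ref{thm-mv}. No statement from \cite{tub1}, or about KLR algebras, is used.
\medskip

Several ingredients have a history. The foams are Tubbenhauer's and are modeled on the basis of \cite{hm}. Triangularity in a semisimple deformation is the method of \cite{hm,hm2,em}, which are the closest precedents. Combining triangularity with a graded rank formula is how Libedinsky \cite{lib} treats double leaves for Soergel bimodules, see also \cite{ew}. The color idempotents go back to Gornik \cite{gor} and were applied to foams and web algebras in \cite{mv,mpt}. The non-vanishing of colored foams can also be seen in the formula of Robert and Wagner \cite{rw}. The two degree identities we need are versions of identities in \cite[Section 3]{bkw}, and the Euler count in Proposition~\ref{prop-ladder} refines one of Kuperberg \cite{kup}. Our contribution is to run the deformation argument directly on foams, where colorings take the place of seminormal forms and the rank is already known.
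\medskip

The plan is the following.
\begin{enumerate}
\item Section~\ref{sec-basic} fixes notation and states the facts about foams that we assume.
\item In Section~\ref{sec-uncat} we draw basis webs as ladders, identify their colorings with tableaux and prove the degree identities.
\item In Section~\ref{sec-cat} we define the foams and carry out the three steps above.
\end{enumerate}

\section{Basic notions}\label{sec-basic}

Fix a field $\Bbbk$ (in \cite{tub1} it is $\mathbb C$) and a sign string $S=(s_1,\dots,s_n)$. Put $m_i=1$ if $s_i=+$ and $m_i=2$ if $s_i=-$. We assume that $\sum_i m_i=3\ell$ for an integer $\ell$, since otherwise there are no webs with boundary $S$.

\subsection{Multipartitions and tableaux}

Let $\mathfrak P$ be the set of triples of partitions $\lambda=(\lambda^1,\lambda^2,\lambda^3)$ with $\sum_i im_i-\frac32\ell(\ell+1)$ nodes in total. The node in row $r$ and column $t$ of any component has \textit{residue} $\ell+t-r$. The \textit{reading order} lists the nodes component by component, row by row, and from left to right. Put
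\[
|\lambda|_{c,r}=|\lambda^1|+\dots+|\lambda^{c-1}|+\lambda^c_1+\dots+\lambda^c_r .
\]
The \textit{dominance order} is defined by $\mu\unrhd\lambda$ if $|\mu|_{c,r}\geq|\lambda|_{c,r}$ for all $c$ and $r$.

\begin{defn}(\textbf{Tableaux})
A \textit{tableau} $T$ of shape $\sh(T)=\lambda$ is a filling of $\lambda$ with the numbers $1,\dots,p$, each used at least once, such that rows and columns increase strictly and equal entries have equal residues. Equal entries then lie in different components. If $k$ occurs $j_k$ times, with residue $i_k$, then the sequence $(i_1,j_1),\dots,(i_p,j_p)$ is the \textit{type} of $T$.

We call $T$ \textit{thin} if no entry is repeated. The thin tableau filled in reading order is $T_\lambda$. An \textit{inversion} of a thin tableau is a pair of nodes whose entries are not in reading order, and $\tau_k$ denotes the exchange of the entries $k$ and $k+1$.

A \textit{refinement} of $T$ is a thin tableau obtained by renumbering the nodes so that strictly smaller entries stay smaller. Let $T'$ be the refinement that numbers equal entries in reading order, and let $\inv(T)$ be its number of inversions. Every other refinement of $T$ has more inversions.
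\end{defn}

\begin{defn}(\textbf{Brundan--Kleshchev--Wang degree})\label{defn-deg}
Let $T$ be thin, and let $\mu$ be the shape formed by its entries $\leq k$. The \textit{contribution} of $k$ is the number of addable nodes minus the number of removable nodes of $\mu$ that have residue $i_k$ and lie in a later component than $k$. The degree $\deg T$ is the sum of all contributions. For arbitrary $T$ put
\[
\deg T=\deg T'-\sum_k\binom{j_k}{2}.
\]
\end{defn}

This is the function $\deg_{\mathrm{BKW}}$ of \cite{tub1}. Later rows of the component of $k$ need not be counted, because a partition has at most one addable or removable node of each residue.

\subsection{Webs and foams}

A \textit{web} is a planar oriented trivalent graph whose vertices are sinks or sources. We draw it below a horizontal line, which it meets in $n$ points, pointing up where $s_i=+$ and down where $s_i=-$. It is \textit{non-elliptic} if it has no circles, digons or squares. By Euler's formula it then has no closed component. The non-elliptic webs form Kuperberg's basis $B_S$. We write $u^*v$ for the closed web obtained by gluing the mirror image of $u$, with reversed orientation, to $v$.

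A \textit{coloring} of a web gives each edge and each circle one of the colors $1,2,3$, with three different colors at every vertex. Colorings are the same as the \textit{flows} of \cite{kk}: the flow runs against the edges of color $1$, avoids those of color $2$ and follows those of color $3$.

The \textit{Kuperberg bracket} $\langle w\rangle$ of a closed web is computed by three rules. A circle is removed at the cost of a factor $q^2+1+q^{-2}$, a digon at the cost of $q+q^{-1}$, and a square is the sum of its two smoothings. Hence $\langle w\rangle$ is invariant under $q\mapsto q^{-1}$. Its value at $q=1$ is the number of colorings of $w$, since that number obeys the same rules.
\medskip

A \textit{foam} $F\colon u\to v$ is a cobordism between webs whose facets meet in threes along singular arcs and may carry dots \cite{kh2}. It has $n$ vertical boundary lines, and its degree is $\chi(\partial F)-2\chi(F)+2\#\{\text{dots}\}+n$. We write $\Foam(u,v)$ for the $\Bbbk$-span of foams modulo Khovanov's relations. The product $FG$ is $F$ followed by $G$, and $F^*\colon v\to u$ is the reoriented mirror image of $F$.

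We use three dot-free building blocks and their mirror images.
\begin{itemize}
\item The \textit{zip}, of degree $1$, joins two parallel arcs along a new edge. Its mirror image is the \textit{unzip}.
\item The \textit{digon cup}, of degree $-1$, creates a digon on an edge.
\item The \textit{theta cup}, of degree $-3$, is half of a theta foam. It creates a theta web.
\end{itemize}
Each consists locally of three facets around one singular arc.

Mackaay and Vaz \cite{mv} deformed Khovanov's relations over the coefficient ring of a generic monic cubic. We extend scalars to $R=\Bbbk[z_1,z_2,z_3]$, with $\deg z_c=2$, so that the cubic becomes
\[
P(x)=(x-z_1)(x-z_2)(x-z_3),
\]
and we write $\Foam_R(u,v)$ for the resulting graded $R$-modules. A polynomial in $x$ placed on a facet stands for the corresponding combination of dotted foams.

\begin{thm}\label{thm-mv}(\textbf{Khovanov, Mackaay--Vaz})
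\begin{enumerate}
\item[(F1)] On every facet $P(x)=0$. The elementary symmetric polynomials in the dots on the three facets at a singular arc equal those in $z_1,z_2,z_3$.
\item[(F2)] Closed foams evaluate to elements of $R$ by the following rules, which do not refer to an embedding. One may cut a facet along a circle and glue in two discs, decorated by $-\frac{P(x)-P(y)}{x-y}$, where $x$ and $y$ are the dots on the discs. For polynomials of degree at most $2$, a sphere decorated by $f$ evaluates to minus the coefficient of $x^2$ in $f$, and a theta foam decorated by $f_1,f_2,f_3$ evaluates to $\pm\det(f_1,f_2,f_3)$, taken in the basis $1,x,x^2$.
\item[(F3)] The module $\Foam_R(u,v)$ is graded free of graded rank $q^n\langle u^*v\rangle$. Setting $z_1=z_2=z_3=0$ gives $\Foam(u,v)$.
\end{enumerate}
\end{thm}

For (F1) and (F2) see \cite[Section 2.1]{mv}. For closed webs the rank formula is the outcome of the circle, digon and square decompositions in \cite{kh2} and \cite[Section 2.4]{mv}. The case with boundary follows by bending foams, as in \cite[Section 3]{mpt}. The specialization at $z=0$ surjects onto Khovanov's space, which has the same rank.

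\subsection{The web algebra and cellular bases}

\begin{defn}(\textbf{Mackaay--Pan--Tubbenhauer})
The \textit{$\mathfrak{sl}_3$-web algebra} is
\[
K_S=\bigoplus_{u,v\in B_S}\Foam(u,v).
\]
The product is composition, and it is zero if the webs do not match. Reflection of foams defines an anti-involution ${}^*$ of $K_S$. See \cite[Section 3]{mpt}.
\end{defn}

\begin{defn}(\textbf{Graham--Lehrer \cite{gl}, Hu--Mathas \cite{hm}})
Let $A$ be a graded algebra with an anti-involution ${}^*$, let $\mathfrak P$ be a poset, and let $\mathcal T(\lambda)$, for $\lambda\in\mathfrak P$, be finite sets with a function $\deg$ to $\bZ$. A basis $\{c^\lambda_{T,U}\mid \lambda\in\mathfrak P,\ T,U\in\mathcal T(\lambda)\}$ of $A$ is \textit{graded cellular} if $c^\lambda_{T,U}$ is homogeneous of degree $\deg T+\deg U$, if $(c^\lambda_{T,U})^*=c^\lambda_{U,T}$, and if for all $a\in A$
\begin{equation}\label{eq-cell}
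a\,c^\lambda_{T,U}\equiv\sum_{V\in\mathcal T(\lambda)}r_a(T,V)\,c^\lambda_{V,U}\pmod{A^{\rhd\lambda}}
\end{equation}
with scalars $r_a(T,V)$ independent of $U$. Here $A^{\rhd\lambda}$ is the span of the $c^\mu_{V,W}$ with $\mu\rhd\lambda$.
\end{defn}

\section{The uncategorified picture}\label{sec-uncat}

\subsection{Basis webs as ladders}

We use the ladders of \cite{ckm} with all rungs pointing the same way.

\begin{defn}(\textbf{Ladders})
Start with $n$ vertical \textit{uprights} labeled $(3^\ell,0^{n-\ell})$ at the bottom. A \textit{rung} $(i,j)$, with $1\leq i<n$ and $1\leq j\leq3$, is a horizontal edge labeled $j$ from upright $i$ to upright $i+1$. It lowers the label of the former by $j$ and raises that of the latter by $j$. A \textit{ladder} is a sequence of rungs $(i_1,j_1),\dots,(i_p,j_p)$, read upwards, for which all labels stay in $\{0,1,2,3\}$ and end at $(m_1,\dots,m_n)$. It is \textit{thin} if all $j_k=1$.

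To obtain a web, orient the uprights upwards, then reverse all segments labeled $2$ and erase those labeled $0$ or $3$. In the notation of \cite{tub1} this web is $F_{i_p}^{(j_p)}\cdots F_{i_1}^{(j_1)}v_{3^\ell}$.
\end{defn}

\begin{prop}\label{prop-ladder}
Every web in $B_S$ is isotopic to a ladder.
\end{prop}

\begin{proof}
Allow arbitrary top labels $a\in\{0,1,2,3\}^n$ with sum $3\ell$, the web ending on the uprights labeled $1$ or $2$. Removing a top rung lowers $\sum_i ia_i$ and leaves a non-elliptic web. By induction it suffices to split off one top rung whenever $a\neq(3^\ell,0^{n-\ell})$. For $a=(3^\ell,0^{n-\ell})$ the web is empty.

Suppose $a_i<a_{i+1}$ and one of these labels is $0$ or $3$. The rung that exchanges the two labels is invisible or merely shifts an endpoint, so we can split it off. We may therefore assume that $a$ consists of $3$'s, then a non-empty block of $1$'s and $2$'s, then $0$'s.

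Take an innermost component of the web, so that its endpoints are consecutive, and regard it as a web in a disc. Let $k(f)$ be the number of corners of a face $f$ at trivalent vertices. Each vertex has three corners, so Euler's formula reads
\[
\sum_{f\text{ at the boundary}}(3-k(f))+\sum_{f\text{ internal}}(6-k(f))=6 .
\]
Internal faces contribute at most $0$, and the face between the last and the first endpoint contributes at most $3$. So the faces between neighboring endpoints $i,i+1$ contribute at least $3$. Since sinks and sources alternate, such a face has odd $k(f)$ exactly when $a_i=a_{i+1}$.

We claim that one of these faces has $k(f)\leq1$, or has $k(f)=2$ and $(a_i,a_{i+1})=(1,2)$. Otherwise their contributions are at most $0$ for equal labels, at most $-1$ for $(1,2)$ and at most $1$ for $(2,1)$. The last two cases alternate along the boundary, so the total would be at most $1$.

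The face just found exhibits an arc, a Y or an H at the top of the web, and each of these is a rung. An arc starts from the labels $(3,0)$, a Y from $(2,0)$ or $(3,1)$, and the H from $(2,1)$.
\end{proof}

\subsection{Colorings and tableaux}

Given a coloring of a ladder, attach to each segment a set of colors whose size is its label. A segment of color $c$ gets $\{c\}$ if its label is $1$ and the complement of $\{c\}$ if its label is $2$. The condition to be a coloring says exactly that, where a rung meets an upright, one of the three sets is the disjoint union of the other two as dictated by the labels.

So we may think of $\ell$ \textit{particles} of each color. They start on the uprights $1,\dots,\ell$, and two of the same color never share an upright. The $k$-th rung moves $j_k$ particles, of different colors, from upright $i_k$ to upright $i_k+1$. At each height we record the positions of color $c$ by the partition $\lambda^c$ for which they are
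\begin{equation}\label{eq-pos}
\ell+1-r+\lambda^c_r\qquad(1\leq r\leq\ell).
\end{equation}
Say that $\lambda$ \textit{fits} $S$ if its components have at most $\ell$ rows and \eqref{eq-pos} puts $m_i$ particles on upright $i$ for every $i$. Such a $\lambda$ lies in $\mathfrak P$, and it amounts to a coloring of the boundary points.

\begin{lem}\label{lem-tab}
The colorings of a ladder $u$ are in bijection with the tableaux of type $u$. The shape of the tableau fits $S$ and records the boundary colors. Conversely, the type of any tableau whose shape fits $S$ is a ladder.
\end{lem}

\begin{proof}
By \eqref{eq-pos}, moving a particle of color $c$ from upright $i$ to the free upright $i+1$ is the same as adding a node of residue $i$ to $\lambda^c$. Write $k$ into the nodes added by the $k$-th rung. Conversely, a tableau prescribes these moves. The resulting labels count the particles on each upright, so they lie between $0$ and $3$.
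\end{proof}

From now on all shapes fit $S$, and we identify tableaux with colored ladders. We write $u(T)$ for the ladder of $T$, and $w(\lambda)=u(T_\lambda)$. In a thin ladder, the color of the $k$-th rung is the component containing $k$.

\subsection{Degree of tableaux}

Let $A$ and $B$ be the sets of colors on the uprights $i$ and $i+1$ at some height. Then $\lambda^c$ has an addable node of residue $i$ exactly when $c\in A\setminus B$, and a removable one exactly when $c\in B\setminus A$. Write $[X<Y]$ for the number of pairs $x<y$ in $X\times Y$. In a thin tableau, a rung of color $c$ placed directly above this height, between these uprights, thus has contribution
\begin{equation}\label{eq-contr}
[\{c\}<A]-[\{c\}<B].
\end{equation}

\begin{lem}\label{lem-deg}
\begin{enumerate}
\item[(a)] Let $\overline T$ arise from $T$ by exchanging the colors $1$ and $3$. Then $\deg T+\deg\overline T=n$.
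\item[(b)] Let $T$ be thin, with $k+1$ before $k$ in reading order. Then $\tau_kT$ is a tableau with one inversion fewer, and $\deg T-\deg\tau_kT$ is $-2$, $1$ or $0$ according as $|i_k-i_{k+1}|$ is $0$, $1$ or larger.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider a rung carrying a set $C$ of $j$ colors, with $A$ and $B$ directly below it. In $T'$ these colors move in increasing order. So by \eqref{eq-contr} the rung adds
\[
[C<A]-[C<B]-\tbinom j2=[C<A\setminus C]-[C<B]
\]
to $\deg T$. For $\overline T$ the inequalities are reversed. As $C$ is disjoint from $A\setminus C$ and from $B$, the two amounts add up to $j(|A|-j-|B|)$. This is the amount by which the rung increases $\frac12\sum_ia_i(3-a_i)$, where the $a_i$ are the labels of the uprights. That sum is $0$ at the bottom and $n$ at the top.

(b) Along rows and columns the entries are in reading order. So $k$ and $k+1$ share neither, and $\tau_kT$ is a tableau with one inversion fewer. If they lie in the same component, then their residues differ by at least $2$ and no contribution changes.

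Otherwise $k$ has a larger color $c'$ than $k+1$, and only the contribution of the node containing $k+1$ changes. In $T$ it is computed after the particle of color $c'$ has moved, and in $\tau_kT$ before. In \eqref{eq-contr} this move takes $c'$ from $A$ to $B$ if $i_k=i_{k+1}$. It puts $c'$ into $A$ or removes it from $B$ if $|i_k-i_{k+1}|=1$. It has no effect otherwise.
\end{proof}

\begin{ex}\label{ex-y}
For $S=(+,+,+)$ the only basis web is the Y, given by the rungs $(1,2),(2,1)$. Its six colorings are determined by the boundary colors $(c_1,c_2,c_3)$, and the degree is the number of inversions of this permutation. Separating components by bars, the coloring $(1,3,2)$ gives
\[
T=(\,\emptyset\mid1\;2\mid1\,),\qquad T'=(\,\emptyset\mid1\;3\mid2\,),\qquad T_\lambda=(\,\emptyset\mid1\;2\mid3\,),
\]
of degrees $1$, $2$ and $1$.
\end{ex}

\section{The categorified picture}\label{sec-cat}

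\subsection{Foams from tableaux}

Two consecutive rungs $(i,1),(i,1)$ lie on the two edges of a digon, since on each side exactly one of their two ends is a trivalent vertex. Collapsing the digon gives the rung $(i,2)$. Three consecutive rungs $(i,1)$ lie on the three edges of a theta web, and deleting it gives the rung $(i,3)$. Hence digon cups and theta cups define a \textit{splitting foam}
\[
\phi\colon u(T)\to u(T'),\qquad \deg\phi=-\sum_k\tbinom{j_k}2 .
\]

\begin{defn}(\textbf{Crossing foams})\label{defn-cross}
Suppose two thin ladders differ by exchanging the $k$-th and $(k+1)$-st rungs. We define a foam $\psi_k$ from one to the other.
\begin{itemize}
\item If $|i_k-i_{k+1}|>1$, it is the isotopy that slides the rungs past each other. Its degree is $0$.
\item If $|i_k-i_{k+1}|=1$, the rungs meet a common upright, and near it the ladders are
\[
\begin{tikzpicture}[scale=.7,baseline=1cm]
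\draw[->] (0,0) node[below]{$\scriptstyle b$} -- (0,3) node[above]{$\scriptstyle b$};
\draw[->] (-2,1) -- (0,1); \draw[->] (0,2) -- (2,2);
\node[right] at (0,1.5) {$\scriptstyle b+1$};
\node at (4,1.5) {and};
\draw[->] (8,0) node[below]{$\scriptstyle b$} -- (8,3) node[above]{$\scriptstyle b$};
\draw[->] (6,2) -- (8,2); \draw[->] (8,1) -- (10,1);
\node[right] at (8,1.5) {$\scriptstyle b-1$};
\end{tikzpicture}
\]
with $b\in\{1,2\}$. Exactly one of the two middle edges is erased, and the resulting pair of arcs is what one gets by unzipping the other. We let $\psi_k$ be this zip or unzip. Its degree is $1$.
\item If $i_k=i_{k+1}$, it is the mirror image of the digon cup followed by the digon cup. Its degree is $-2$.
\end{itemize}
\end{defn}

A thin tableau other than $T_\lambda$ has some $k+1$ before $k$ in reading order. So by Lemma~\ref{lem-deg}(b) we can choose, for each tableau $T$ of shape $\lambda$, a sequence of tableaux
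\begin{equation}\label{eq-path}
T_0=T',\qquad T_r=\tau_{k_r}T_{r-1},\qquad T_L=T_\lambda,\qquad L=\inv(T).
\end{equation}
This is the choice of a reduced expression for the permutation taking $T'$ to $T_\lambda$. Each step removes one inversion.

Call an entry $k$ of $T_\lambda$ \textit{diagonal} if it has residue $\ell$, and let $c_k$ be its component. Let $x_k$ be a dot on the facet of the $k$-th rung in the identity foam of $w(\lambda)$.

\begin{defn}(\textbf{The basis foams})\label{defn-basis}
For tableaux $T,U$ of shape $\lambda$ put
\begin{gather*}
\F_T=\phi\,\psi_{k_1}\cdots\psi_{k_L}\colon u(T)\to w(\lambda),\qquad
d(\lambda)=\prod_{k\text{ diagonal}}\ \prod_{c>c_k}(x_k-z_c),\\
\F^\lambda_{T,U}=\F_T\,d(\lambda)\,\F_U^*\in\Foam_R(u(T),u(U)).
\end{gather*}
We use the same symbol for the specialization at $z=0$.
\end{defn}

\begin{lem}\label{lem-degfoam}
The foam $\F^\lambda_{T,U}$ is homogeneous of degree $\deg T+\deg U$, and its mirror image is $\F^\lambda_{U,T}$.
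\end{lem}

\begin{proof}
When a node of $T_\lambda$ is added, all later components are empty, so each has a single addable node, of residue $\ell$. Hence a diagonal entry contributes $3-c_k$ and any other entry contributes $0$. This gives $\deg d(\lambda)=2\deg T_\lambda$. By Lemma~\ref{lem-deg}(b) and Definition~\ref{defn-deg} we have $\deg\F_T=\deg T-\deg T_\lambda$. The second claim follows from $d(\lambda)^*=d(\lambda)$.
\end{proof}

\begin{ex}
In Example~\ref{ex-y} the foam $\F_T$ is a digon cup followed by an unzip, and $d(\lambda)=x_1-z_3$. The six foams $\F^\lambda_{T,T}$ of the Y have degrees $0,2,2,4,4,6$, in agreement with (F3).
\end{ex}

\begin{rem}\label{rem-same}
At $z=0$ these are the foams of \cite[Definition 4.11]{tub1}, up to signs. Lemma~\ref{lem-tab} is the map $\iota$ of that paper. The dotted identity $d(\lambda)$ is its $e(\vec\lambda)d(\vec\lambda)$, by the count of addable nodes just made. The $\psi_k$ are its crossing foams with the facets labeled $0$ or $3$ erased, and $\phi$ is its dot-free removal of digons and theta webs, read in the other direction.

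In \cite{tub1} particular ladders are selected by a Leclerc--Toffin type algorithm, and particular reduced expressions are fixed. We allow any choices. The signs there multiply $\F^\lambda_{T,U}$ by a product $\epsilon_T\epsilon_U$ of signs, which does not affect being a graded cellular basis.
\end{rem}

\subsection{Colored foams}

Extend scalars to the fraction field $Q$ of $R$. By (F3) this loses no information. Modulo $P$, the polynomials
\[
p_c(x)=\prod_{c'\neq c}\frac{x-z_{c'}}{z_c-z_{c'}}\qquad(c=1,2,3)
\]
are orthogonal idempotents with sum $1$, and $xp_c=z_cp_c$. A \textit{coloring} of a dot-free foam assigns colors to its facets, with three different colors at every singular arc. The associated \textit{colored foam} carries $p_c$ on each facet of color $c$.

\begin{lem}\label{lem-color}
A dot-free foam is the sum of its colored foams, and each of these is non-zero.
\end{lem}

\begin{proof}
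Insert $1=p_1+p_2+p_3$ on every facet. By (F1), a summand vanishes unless the three values $z_c$ at each singular arc have the same elementary symmetric polynomials as $z_1,z_2,z_3$, that is, unless they are distinct.

For the second claim, glue the colored foam to its mirror image along the whole boundary. It suffices to show that the resulting closed colored foam has non-zero evaluation. By (F2), cutting a facet of color $c$ produces a single colored foam, times the factor $-P'(z_c)\neq0$. Cut next to all singular circles, and then cut all handles. What remains are colored spheres, with values $-1/P'(z_c)$, and colored theta foams, with values $\pm\det(p_1,p_2,p_3)$. None of these is zero.
\end{proof}

Let $e_T$ be the identity foam of $u(T)$ colored by $T$. For a fixed ladder, the $e_T$ are orthogonal idempotents whose sum is the identity. For a dot-free foam $F$, the element $e_TFe_U$ is the sum of the colored foams that restrict to $T$ and $U$ at the two ends.

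Each vertical boundary line of a foam lies in one facet. Hence $e_Tae_U=0$ for all $a\in\Foam_R(u,v)$ unless $\sh(T)=\sh(U)$. Let $I(u,v)$ be the set of pairs of colorings of $u$ and $v$ with the same shape, and define the \textit{support}
\[
\supp(a)=\{(T,U)\in I(u,v)\mid e_Tae_U\neq0\}.
\]
Since $e_Tabe_U=\sum_Ve_Tae_Vbe_U$, a shape that occurs in $\supp(ab)$ occurs in both $\supp(a)$ and $\supp(b)$.

We now determine the effect of the dots and of the crossings on colorings.

\begin{lem}\label{lem-dots}
We have $d(\lambda)=\sum_V\delta_Ve_V$, summed over the colorings $V$ of $w(\lambda)$, with scalars $\delta_V\in R$. Here $\delta_{T_\lambda}\neq0$, and $\delta_V\neq0$ implies $V=T_\lambda$ or $\sh(V)\rhd\lambda$.
\end{lem}

\begin{proof}
The dot $x_k$ acts on $e_V$ by $z_c$, where $c$ is the component of $V$ containing $k$. So $\delta_V\neq0$ exactly when each diagonal entry $k$ of $T_\lambda$ lies in a component $\leq c_k$ of $V$. This holds for $V=T_\lambda$. Assume that it holds for $V$, and recall that every entry has the same residue in $V$ as in $T_\lambda$.

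First, the entries in the components $\leq c$ of $T_\lambda$ lie in the components $\leq c$ of $V$. Indeed, they form an initial segment of the positive integers. If one of them lay in a later component of $V$, then one of them would occupy the corner of that component. It would have residue $\ell$ and so be diagonal, contrary to the assumption.

Now fix $c$ and $r$, and consider the entries $k\leq|\lambda|_{c,r}$. By the first step, those in component $c$ of $V$ come from the first $r$ rows of $\lambda^c$, so their residues exceed $\ell-r$. None of them can occupy the first node of row $r+1$, which has residue $\ell-r$, and therefore none lies below row $r$.

Thus all entries $k\leq|\lambda|_{c,r}$ lie in the part of $V$ counted by $|\sh(V)|_{c,r}$, and $\sh(V)\unrhd\lambda$. If $\sh(V)=\lambda$, they fill this part for all $c$ and $r$. Then each row of $V$ has the same entries as in $T_\lambda$, so $V=T_\lambda$.
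\end{proof}

For colorings of the same ladder and of the same shape, write $V\leq T$ if $V=T$ or $\inv(V)<\inv(T)$.

\begin{lem}\label{lem-cross}
Let $T$ have shape $\lambda$. If a coloring of $\F_T$ restricts to $V$ on $u(T)$ and to $T_\lambda$ on $w(\lambda)$, then $V\leq T$. For $V=T$ there is exactly one such coloring.
\end{lem}

\begin{proof}
Every facet of $\phi$ or $\psi_k$ meets one of its two ends. So a coloring of $\F_T$ is determined by its restrictions $V,V_0,\dots,V_L=T_\lambda$ to the successive ladders.

A digon cup or theta cup distributes the colors of a rung over the new rungs, in any order. An isotopy, zip or unzip connects each of the two rungs by a facet to the rung with the same residue, so the rungs keep their colors and exchange their heights. A crossing of equal residues may keep or exchange the two colors of the digon. Hence the sequences that occur are exactly the sequences of colorings in which
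\begin{itemize}
\item $V_0$ is a refinement of $V$, and
\item $V_r=\tau_{k_r}V_{r-1}$ or, if the two residues are equal, possibly $V_r=V_{r-1}$.
\end{itemize}
Each step changes the number of inversions by at most one, so
\[
\inv(V)\leq\inv(V_0)\leq L=\inv(T).
\]
Equality on the left forces $V_0=V'$. Equality in the middle forces every step to be an exchange, and then $V_r=T_r$ for all $r$. So $\inv(V)=\inv(T)$ happens only for $V=T$ and the sequence \eqref{eq-path}, which does occur.
\end{proof}

\subsection{Foam basis}

Define a partial order on $I(u,v)$ by
\[
(V,W)\succeq(T,U)\iff\sh(V)\rhd\sh(T),\ \text{ or }\ \sh(V)=\sh(T),\ V\leq T\text{ and }W\leq U.
\]

\begin{prop}\label{prop-tri}(\textbf{Triangularity})
The support of $\F^\lambda_{T,U}$ contains $(T,U)$, and all its elements are $\succeq(T,U)$.
\end{prop}

\begin{proof}
For $(V,W)\in I(u(T),u(U))$ we have
\[
e_V\F^\lambda_{T,U}e_W=\sum_X\delta_X\,(e_V\F_Te_X)(e_X\F_U^*e_W),
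\]
where $X$ runs over the colorings of $w(\lambda)$ of shape $\sh(V)$. Suppose this is non-zero and $\sh(V)$ does not strictly dominate $\lambda$. By Lemma~\ref{lem-dots} only $X=T_\lambda$ contributes, so $\sh(V)=\lambda$. A foam and its mirror image have the same colorings, so Lemma~\ref{lem-cross} gives $V\leq T$ and $W\leq U$.

For $(V,W)=(T,U)$ the same two lemmas show that the sum is $\delta_{T_\lambda}$ times a single colored foam. This is non-zero by Lemma~\ref{lem-color}.
\end{proof}

\begin{thm}\label{thm-basis}
Let $u$ and $v$ be any ladders.
\begin{enumerate}
\item[(a)] The foams $\F^\lambda_{T,U}$ with $(T,U)\in I(u,v)$ form an $R$-basis of $\Foam_R(u,v)$.
\item[(b)] If $J\subset I(u,v)$ is upward closed for $\succeq$, then those with $(T,U)\in J$ span exactly the elements whose support lies in $J$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider a non-trivial linear combination of these foams. By Proposition~\ref{prop-tri}, every pair that is minimal among those with non-zero coefficient lies in its support. This proves linear independence, and it shows that (b) follows from (a).

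The elements of $I(u,v)$ are the colorings of $u^*v$. So by (F3) their number $M$ is the rank of $\Foam_R(u,v)$. Express our $M$ foams in a homogeneous basis. The determinant $\Delta\in R$ of the resulting square matrix is non-zero and homogeneous. Its degree is the sum of the degrees of our foams minus the sum of the degrees of the basis.

The second sum is $nM$, because $\langle u^*v\rangle$ is invariant under $q\mapsto q^{-1}$. For the first, note that $(T,U)\mapsto(\overline T,\overline U)$ permutes $I(u,v)$. By Lemmas~\ref{lem-degfoam} and~\ref{lem-deg}(a) the first sum is therefore
\[
\frac12\sum_{(T,U)\in I(u,v)}\bigl(\deg T+\deg\overline T+\deg U+\deg\overline U\bigr)=nM.
\]
So $\Delta$ has degree zero. It is a non-zero element of $\Bbbk$, hence a unit.
\end{proof}

\subsection{Cellularity}

Choose a ladder for each web in $B_S$, which is possible by Proposition~\ref{prop-ladder}. For $\lambda\in\mathfrak P$ let $\mathcal T(\lambda)$ be the set of tableaux of shape $\lambda$ whose type is one of the chosen ladders. By Lemma~\ref{lem-tab} these are the flows on basis webs with boundary $\lambda$. The set is empty if $\lambda$ does not fit $S$.

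\begin{thm}\label{thm-cell}(\textbf{Graded cellular basis})
For every choice of ladders and of reduced expressions, the foams
\[
\mathfrak F=\{\F^\lambda_{T,U}\mid\lambda\in\mathfrak P,\ T,U\in\mathcal T(\lambda)\}
\]
form a graded cellular basis of $K_S$ with respect to the dominance order on $\mathfrak P$, the reflection ${}^*$ and the Brundan--Kleshchev--Wang degree.
\end{thm}

\begin{proof}
Setting $z=0$ in Theorem~\ref{thm-basis}(a) shows that $\mathfrak F$ is a basis. Lemma~\ref{lem-degfoam} gives the conditions on degrees and on ${}^*$. It remains to prove \eqref{eq-cell}, which we do over $R$.

For any two ladders, let $H^{\rhd\lambda}$ consist of the morphisms whose support involves only shapes $\rhd\lambda$. Composition with arbitrary foams preserves this property. By Theorem~\ref{thm-basis}(b), $H^{\rhd\lambda}$ is the span of the $\F^\mu_{V,W}$ with $\mu\rhd\lambda$.

Let $T\in\mathcal T(\lambda)$, let $u$ be one of the chosen ladders, and let $a\in\Foam_R(u,u(T))$. By Lemma~\ref{lem-dots}, the support of $a\F_Td(\lambda)\colon u\to w(\lambda)$ lies in
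\[
J=\{(V,W)\in I(u,w(\lambda))\mid\sh(W)\rhd\lambda\ \text{ or }\ W=T_\lambda\}.
\]
This set is upward closed because $\inv(T_\lambda)=0$. Moreover $\F^\lambda_{V,T_\lambda}=\F_Vd(\lambda)$, since $\F_{T_\lambda}$ is the identity. So Theorem~\ref{thm-basis}(b) gives $r_a(T,V)\in R$ with
\[
a\F_Td(\lambda)\equiv\sum_Vr_a(T,V)\,\F_Vd(\lambda)\pmod{H^{\rhd\lambda}},
\]
where $V$ runs over the colorings of $u$ of shape $\lambda$. Composing with $\F_U^*$, for any $U\in\mathcal T(\lambda)$, yields
\[
a\F^\lambda_{T,U}\equiv\sum_Vr_a(T,V)\,\F^\lambda_{V,U}\pmod{H^{\rhd\lambda}},
\]
with coefficients that do not depend on $U$. Foams $a$ that do not end at $u(T)$ act by zero. Setting $z=0$ gives \eqref{eq-cell}.
\end{proof}

By Remark~\ref{rem-same}, this contains \cite[Theorem 4.22]{tub1}. It also gives the integral version that was anticipated there.

\begin{cor}
Theorem~\ref{thm-cell} holds over $\bZ$.
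\end{cor}

\begin{proof}
Khovanov's foam spaces over $\bZ$ are free \cite{kh2}, and the elements of $\mathfrak F$ lie in them. The determinant of $\mathfrak F$ in a $\bZ$-basis is non-zero modulo every prime, by the theorem over $\mathbb F_p$. So it is $\pm1$, and $\mathfrak F$ is a $\bZ$-basis. For integral $a$, the expansion \eqref{eq-cell} over $\mathbb Q$ then has integer coefficients.
\end{proof}

\end{document}
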